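# Atomic Quantum Simulation of Gauge Fields in the Continuum Limit: From Charge Renormalization to Flat Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Fermi-Bose mixture proposed by Banerjee et al. for a $U(1)$ quantum link model can follow Wilson's lattice QED in one spatial dimension into the continuum limit. The finite link spin $S$ renormalizes the charge by an explicit amount. Once this shift is compensated, the low-lying spectrum and the real-time evolution on $N$ sites are reproduced with error $O(N\ln^3N/S^2)$. Up to logarithms, $\sqrt N$ atoms per link therefore suffice, whereas the earlier estimate calls for many more than $N$. At the level of Hamiltonian matrix elements, the exponent $1/2$ is optimal. With two coupled double wells per link, the Bose enhancement factors cancel exactly, and $O(\ln(N/\eta))$ atoms per link give accuracy $\eta$.

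---

Gauge theories with finite-dimensional link variables have become a subject of laboratory physics. Banerjee et al. [1] showed that a mixture of bosonic and fermionic atoms realizes, in second order perturbation theory, a quantum link model (QLM) [2] with staggered fermions. A link of spin $S$ is made of $2S$ bosons in a double well. They studied string breaking and quenches for $S=\frac12$ and $S=1$, and left the continuum limit open. Related schemes have since been implemented [3].

To make contact with particle physics, one must know how many atoms each link needs as the lattice spacing $a$ goes to zero. The approach of QLMs to Wilson's formulation [4] of the Schwinger model [5] has been studied numerically [6,7]. Zache et al. [7] extrapolate to $S=\infty$ before sending $a\to0$. From a path integral argument they suggest the condition $S\gg1/(ae)$, where $e$ is the charge. Error estimates and rigorous bounds exist for a different regularization, a hard flux cutoff that leaves the remaining matrix elements unchanged [8,9]. For this regularization, Lerose [10] obtained a polylogarithmic cutoff and an encoding in qubit arrays. These results do not cover spin links, whose matrix elements differ from Wilson's even at small flux. Below we take $a\to0$ and $S\to\infty$ together, with error bounds that are non-perturbative in the charge and the mass. The proofs are in the Supplementary Information.

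*The quantum link model* of Ref. [1] has the Hamiltonian

$$
H=-t\sum_{x=1}^{N-1}\big(\psi_x^\dagger S_x^+\psi_{x+1}+\text{h.c.}\big)+m\sum_{x=1}^N(-1)^xn_x+\frac{g^2}{2}\sum_{x=1}^{N-1}E_x^2 . \tag{1}
$$

Here $n_x=\psi_x^\dagger\psi_x$, and $E_x=S_x^3$ is the flux on the link $(x,x+1)$. Physical states are annihilated by

$$G_x=n_x-\nu_x-E_x+E_{x-1},$$

where $\nu_x=1$ for odd $x$ and $\nu_x=0$ for even $x$. The boundary flux $E_0=E_N=E_b\in S+\mathbb Z$ describes static charges at the ends. We take $N$ even and use the physical length of the chain as the unit, so that $a=1/(N+1)$. We abbreviate

$$J=S+\tfrac12,\qquad \lambda=\ln N .$$

The target is Wilson's Hamiltonian $H_W$. It follows from Eq. (1) by replacing $S_x^+$ with the unitary raising operator of an unbounded flux, $t$ with $1/(2a)$, and $g^2$ with $ae^2$. Let $K$ be $H_W$ minus its vacuum energy, with levels $0=\epsilon_0\le\epsilon_1\le\dots$. Let $\Pi$ discard the configurations with some $|E_x|>S$. The remaining configurations are identified with those of the simulator.

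We say that a Hamiltonian $H'$ with levels $\epsilon_n'$ *has accuracy* $\eta$ if, for some constant $c$,

$$
|\epsilon_n'-c-\epsilon_n|\le\eta(1+\epsilon_n)\qquad\text{whenever }\epsilon_n\le\lambda^2/40, \tag{2}
$$

$$
\big\|e^{-i(H'-c)\tau}\Pi\Psi-\Pi e^{-iK\tau}\Psi\big\|+\|\Psi-\Pi\Psi\|\le\eta(1+|\tau|)(1+\epsilon)^{3/2}. \tag{3}
$$

Equation (3) must hold for all times $\tau$ and all normalized superpositions $\Psi$ of levels $\epsilon_n\le\epsilon\le\lambda^2$. These windows grow without bound as $a\to0$. If $\eta\to0$, the simulator thus has the same limiting spectrum and dynamics as Wilson's theory.

Throughout, $N$ is sufficiently large and $e^2\ge0$. The constants $C$ depend only on upper bounds for $|m|$, $e$, and $|E_b|$.

*The continuum limit of the simulator* is described by three results.

*(i) Charge renormalization.* Choose

$$
t=\frac1{2aJ},\qquad g^2=ae^2-\frac{1}{\pi aJ^2}. \tag{4}
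$$

If $J\le N^2$ and

$$
\delta=\frac{N\ln^3N}{J^2} \tag{5}
$$

is sufficiently small, then the QLM has accuracy $C\delta$.

*(ii) Optimality of the exponent.* Let $\Omega$ be the Dirac sea of free massless fermions. There is an excitation $\Phi$ of bounded free energy such that $\langle\Phi|H_W|\Omega\rangle=0$ for all couplings, whereas

$$
\langle\Pi\Phi|H|\Pi\Omega\rangle=v\,\big(\kappa+o(1)\big)\frac{N^2}{J^4},\qquad \kappa\neq0 . \tag{6}
$$

This holds for $J\ge\lambda^4$, for any velocity $v=2aJt$ of order one, and for any $m$ and $g^2$ of polynomial size in $N$. In this range, no tuning makes the low-energy matrix elements converge unless $S/\sqrt N\to\infty$.

*(iii) Atomic realization.* The mixture of Ref. [1] attains the accuracy $C\delta$ with $2S$ bosons per link. A mixture with two double wells per link attains any small accuracy $\eta$ with $O(\ln(N/\eta))$ bosons per link. Both use only on-site two-body interactions. Their couplings are polynomial in $N$ and in the inverse accuracy.

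The origin of Eq. (4) is simple. A hop that raises the flux from $Y-\frac12$ to $Y+\frac12$ has amplitude $tJ\sqrt{1-Y^2/J^2}$. The Dirac sea has kinetic energy $-1/(\pi a)$ per link, so the reduced amplitude costs about $Y^2/(2\pi aJ^2)$. This acts as an additional electric energy.

Without the subtraction, a QLM with $J$ of order $N$ therefore simulates the squared charge $e^2+1/(\pi a^2J^2)$. This explains the condition $S\gg1/(ae)$. Even at $g=m=0$ the model describes interacting QED, and Schwinger's formula $M=e/\sqrt\pi$ then gives the photon mass $M=2t/\pi$.

For $S\ll N$, the coupling $g^2$ in Eq. (4) is negative, and the physical charge is a small difference of two divergent terms. The proof must show that fluctuations do not spoil this cancellation, and that the negative electric energy does not destabilize the vacuum. We do both by writing the kinetic energy density as a sum of squares plus a gradient.

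*The atomic implementation* starts from model I of Ref. [1],

$$
\begin{aligned}
\widetilde H={}&-t_F\sum_x(\psi_x^\dagger\psi_{x+1}+\text{h.c.})-t_B\sum_x(S_x^++S_x^-)+U\sum_xG_x^2\\
&+m\sum_x(-1)^xn_x+\Big(\frac{g^2}2-\frac{t_B^2}{U}\Big)\sum_xE_x^2 ,
\end{aligned} \tag{7}
$$

with $t=t_Ft_B/U$. The operator $S_x^+$ moves a boson from the well at $x$ to the well at $x+1$. These wells contain $S-E_x$ and $S+E_x$ atoms, so all diagonal terms are on-site interactions or potentials. The subtraction in Eq. (4) only lowers the repulsion between bosons of the same species.

To pass the barrier in (ii), we add to every link a second double well with $2S$ bosons of another species. Call its spin $\vec S'_x$ and its flux $E'_x$. We replace the $t_B$ term of Eq. (7) by

$$
\sum_x\Big[U'(E_x-E_x')\Big(E_x-E_x'+\frac{E_x+E_x'}{2J}\Big)-t'\big(S_x^++S_x'^++\text{h.c.}\big)\Big], \tag{8}
$$

and the coefficient of $\sum_xE_x^2$ by $ae^2/2$. The new interaction is again on-site and two-body, and it locks $E'_x$ to $E_x$.

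The locked flux changes when one boson of each species tunnels. The two possible orders have intermediate energies $U'(1\pm Y/J)$. Their total amplitude is

$$
\frac{t'^2}{U'}(J^2-Y^2)\Big[\frac1{1+Y/J}+\frac1{1-Y/J}\Big]=\frac{2t'^2J^2}{U'}\equiv t_B . \tag{9}
$$

The energy denominators cancel the Bose factors for every $Y$. The resulting link is *flat*: within its flux range it has Wilson's matrix elements. With $t_Ft_B/U=1/(2a)$, no charge renormalization is needed, and a logarithmic flux range suffices.

*String breaking and quenches* are covered by these bounds. Prepare the vacuum of Wilson's theory and suddenly change $m$ or $e$, or insert a string by raising all fluxes by one unit. The resulting state has $\langle K\rangle\le C\lambda^{3/2}$, so its weight above the energy $\lambda^2$ tends to zero. By Eq. (3), its evolution over any fixed time is reproduced in norm whenever $\eta\lambda^3\to0$.

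In summary, a shift of one coupling reduces the number of atoms per link from more than $N$ to about $\sqrt N$. A second double well reduces it to $O(\ln N)$. The results are asymptotic and concern a fixed physical length in one dimension. We have not evaluated the constants or optimized the required separation of energy scales. Our comparison is with Wilson's theory at the same spacing, whose identification with continuum QED [4,5] is standard and is not used in the proofs. Statement (ii) concerns matrix elements, and does not exclude a continuum limit at smaller $S$ built from different states. The construction (8) involves one link at a time, which makes it a natural starting point in higher dimensions.

## Supplementary Information

### Gauss' law and the Dirac sea

Put $L=N+1=1/a$ and

$$
\sigma_x=n_x-\tfrac12,\qquad h_x=\sum_{y\le x}\sigma_y,\qquad T_x=\tfrac12(\psi_x^\dagger\psi_{x+1}+\text{h.c.}).
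$$

Gauss' law fixes the fermion number to $N/2$ and gives

$$
E_x=Y_x+\sigma_x,\qquad Y_x=h_{x-1}+E_b-\nu_x/2 .
$$

The physical space of Wilson's theory is thus the half-filled sector of fermionic Fock space. That of the QLM is the range of $\Pi$, on which $|Y_x|\le J$. The operator $Y_x$ commutes with $T_x$, and the hopping term of Eq. (1) becomes

$$
-2tJ\sum_xf(Y_x/J)\,T_x,\qquad f(y)=\sqrt{1-y^2}. \tag{S1}
$$

The hopping term of $H_W$ is $-L\sum_xT_x$.

Let $\theta_k=\pi k/L$ for $k=1,\dots,N$. The mode expansion $\psi_x=\sqrt{2/L}\sum_k\sin(\theta_kx)c_k$ extends $\psi_x$ to an odd, $2L$-periodic function of $x\in\mathbb Z$. For an even function $\chi(\theta)=\sum_r\hat\chi(r)e^{ir\theta}$, define

$$
\psi_x[\chi]=\sum_r\hat\chi(r)\psi_{x+r}=\sqrt{2/L}\sum_k\chi(\theta_k)\sin(\theta_kx)c_k .
$$

The Dirac sea $\Omega$ fills the modes with $\cos\theta_k>0$. Below, $\langle\cdot\rangle$ and normal ordering refer to $\Omega$. Set $b_k=c_k^\dagger$ for filled modes and $b_k=c_k$ otherwise, and let $\mathcal N=\sum_kb_k^\dagger b_k$ count quasiparticles. The free Hamiltonian is

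$$
H_0=-L\sum_x{:}T_x{:}=\sum_k\omega_kb_k^\dagger b_k,\qquad\omega_k=L|\cos\theta_k|\ge|2k-L| .
$$

These lower bounds run through $1,1,3,3,5,5,\dots$. The Pauli principle therefore gives

$$
\mathcal N^2\le2H_0 . \tag{S2}
$$

A geometric sum yields

$$
\langle\psi_x^\dagger\psi_y\rangle=D(x-y)-D(x+y),\qquad D(r)=\frac{\sin(\pi r/2)}{2L\sin(\pi r/2L)} .
$$

Hence $\langle\sigma_x\rangle=0$ and $|\langle\psi_x^\dagger\psi_y\rangle|\le1/|x-y|$ for distinct sites. It also follows that

$$
\sum_x\Big|\langle T_x\rangle-\frac1\pi\Big|\le C\lambda,\qquad
\langle h_x^2\rangle=\sum_{y\le x<z}|\langle\psi_y^\dagger\psi_z\rangle|^2\le C\lambda. \tag{S3}
$$

Express $h_x$ through the $b_k$. The part that conserves $\mathcal N$ has one-body norm at most one. The part that annihilates a pair has a kernel of Hilbert-Schmidt norm $\langle h_x^2\rangle^{1/2}$. By Cauchy-Schwarz, it maps $\Psi$ to a vector of norm at most $C\lambda^{1/2}\|\mathcal N^{1/2}\Psi\|$. Its adjoint obeys the same bound with $\mathcal N+2$ in place of $\mathcal N$. Thus

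$$
E_x^2,\ Y_x^2\ \le\ C\big[\mathcal N^2+\lambda(\mathcal N+1)\big]\ \le\ C(\mathcal N+\lambda)^2 . \tag{S4}
$$

### Sums of local operators

We first show that certain sums over all $N$ sites are only logarithmically large on low-energy states.

By a *local family* we mean operators $O_x=\sum_i\alpha_{i,x}M_{i,x}$, $1\le x\le N$. Each $M_{i,x}$ is a product of zero, two, or four factors $\psi_{x+r}$ or $\psi^\dagger_{x+r}$, with shifts and daggers that depend only on $i$. The *weight* of the family is $w=\sum_i\max_x|\alpha_{i,x}|$. We claim that

$$
\Big|\Big\langle\Phi,\sum_x(O_x-\langle O_x\rangle)\Psi\Big\rangle\Big|\le Cw\lambda^{1/2}\|H_0^{1/2}\Phi\|\,\|\Psi\|+(\Phi\leftrightarrow\Psi). \tag{S5}
$$

If $\langle O_x\rangle=0$ for all $x$, then also, for some constant $c$,

$$
\Big|\Big\langle\Phi,\Big(\sum_xY_xO_x-c\Big)\Psi\Big\rangle\Big|\le Cw\lambda^{1/2}\|H_0^{1/2}\Phi\|\,\|(\mathcal N+\lambda)\Psi\|+(\Phi\leftrightarrow\Psi). \tag{S6}
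$$

*Energy shells.* Fix a smooth real function $\rho$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\rho(2^js)^2=1$ for $s>0$. For $0\le j\le\lceil\log_2L\rceil$, put

$$\chi_{j\pm}(\theta)=\rho(\pm2^j\cos\theta).$$

Then $\sum_{j,\pm}\chi_{j\pm}^2=1$ at every $\theta_k$. The sum over shells $j'\ge j$ agrees there with $\zeta_j=\zeta(2^j\cos\theta)$. Here $\zeta(s)=\sum_{i\ge0}\rho(2^i|s|)^2$ and $\zeta(0)=1$, so $\zeta$ is smooth with compact support.

Let $\chi=F(2^j\cos\theta)$ for a fixed smooth $F$ of compact support. Its support has measure $O(2^{-j})$, and its $p$-th derivative is $O(2^{jp})$. Integration by parts gives $|\hat\chi(r)|\le C2^{-j}(1+2^{-j}|r|)^{-3}$, and hence

$$
\sum_r|\hat\chi(r)|\le C,\qquad\sum_r|r\hat\chi(r)|\le C2^j . \tag{S7}
$$

*Proof of Eq. (S5).* All contractions are bounded by one. By Wick's theorem, it suffices to treat $\alpha_x\,{:}M_x{:}$, with $|\alpha_x|\le1$ and $M_x$ of degree two or four.

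Decompose each factor into shells using the multipliers $\chi_{j\pm}^2$. In each term, single out the first factor that carries the smallest index $j$. Summing over the shells of the other factors gives them the multiplier $\zeta_j$ or $\zeta_{j+1}$. The distinguished factor either creates or annihilates a quasiparticle. So ${:}M_x{:}$ is a sum over $j$ of at most eight terms of the form

$$\pm B_{j,x}^\dagger Z_{j,x}\qquad\text{or}\qquad\pm Z_{j,x}B_{j,x}.$$

Here $B_{j,x}$ annihilates in shell $j$. The operator $Z_{j,x}$ is a normal-ordered product of one or three fields with multipliers $\zeta_j$ or $\zeta_{j+1}$.

Let $\mathcal N_j$ count the quasiparticles with $\frac12\le2^j|\cos\theta_k|\le2$. Orthogonality of the modes and mode counting give

$$
\sum_xB_{j,x}^\dagger B_{j,x}\le2\mathcal N_j,\qquad\sum_jL2^{-j}\mathcal N_j\le CH_0,\qquad\|Z_{j,x}\|\le C2^{-j/2}.
$$

Applying Cauchy-Schwarz first in $x$ and then in $j$, we find

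$$
\sum_{j,x}2^{-j/2}\|B_{j,x}\Phi\|\le C\sum_j\langle\Phi,L2^{-j}\mathcal N_j\Phi\rangle^{1/2}\le C\lambda^{1/2}\|H_0^{1/2}\Phi\|. \tag{S8}
$$

This proves Eq. (S5).

*Proof of Eq. (S6).* In the terms $Y_xZB$, let $Y_x$ act on $\Phi$ and use Eqs. (S4) and (S8). For the other terms, write

$$Y_xB^\dagger Z=B^\dagger Y_xZ+[Y_x,B^\dagger]Z .$$

The operator $Z$ changes $\mathcal N$ by at most three, so $\|Y_xZ\Psi\|\le C2^{-j/2}\|(\mathcal N+\lambda)\Psi\|$. Equation (S8) then bounds the first part.

The commutator of $Y_x$ with a site field is $0$ or $\pm1$ times that field. By Eq. (S7), $\sum_j[Y_x,B_{j,x}^\dagger]Z_{j,x}$ is therefore a local family of weight $C\lambda$. Equation (S5) bounds it up to a constant. ∎

### Flux distribution in Wilson's theory

Up to a constant, $H_W=H_0+V$, with

$$V=m\sum_x(-1)^x\sigma_x+\frac{e^2}{2L}\sum_xE_x^2 .$$

By Eq. (S5), the mass term lies between $\pm(H_0/10+C\lambda)$. The electric term is non-negative, and $\langle V\rangle\le C\lambda$. The lowest eigenvalue of $H_0+V$ is thus $O(\lambda)$, and

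$$
K\ge\tfrac9{10}H_0-C\lambda . \tag{S9}
$$

With the energy norm $\|\Psi\|_K=\|(K+1)^{1/2}\Psi\|$, this gives

$$
\|H_0^{1/2}\Psi\|\le C\lambda^{1/2}\|\Psi\|_K,\qquad\|(\mathcal N+\lambda)\Psi\|\le C\lambda\|\Psi\|_K . \tag{S10}
$$

By Eq. (S9), the vacuum for any other bounded choice of $m,e,E_b$ has free energy $O(\lambda)$. Equations (S2) and (S4) then bound its expectation of $K$ by $C\lambda^{3/2}$, as stated for quenches in the main text.

Let $P$ project onto $K\le\lambda^2$, and let $\Pi_B$ project onto $\max_x|E_x|\le B$. We claim that

$$
\|(1-\Pi_B)P\|\le e^{-B/C}\qquad\text{for }B\ge C\lambda. \tag{S11}
$$

A polylogarithmic flux range already appears in Ref. [10]. We prove the form we need with exponential weights [11]. Such weights were applied to the flux of pure gauge theories in Ref. [9]. Here we apply them to $\mathcal N$.

*Proof.* As a quadratic form, $V$ is bounded by $C(H_0+\lambda^2)$. Write $V=\sum_{|d|\le4}V_d$, where $V_d$ changes $\mathcal N$ by $d$. Each $V_d$ is a Fourier coefficient of $e^{i\varphi\mathcal N}Ve^{-i\varphi\mathcal N}$, and so obeys the same bound. For a small fixed $s>0$,

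$$
\operatorname{Re}\big(e^{s\mathcal N}Ke^{-s\mathcal N}\big)=K+\operatorname{Re}\sum_d(e^{sd}-1)V_d\ge\tfrac12H_0-C\lambda^2 .
$$

Let $\Psi$ be a normalized eigenvector of $K$ with eigenvalue at most $\lambda^2$. Take the expectation of this inequality in $e^{s\mathcal N}\Psi$ and use Eq. (S2). After normalization, this vector has mean $\mathcal N^2$ at most $C^2\lambda^2$. At least three quarters of its weight therefore lies at $\mathcal N\le2C\lambda$. It follows that $\|e^{s\mathcal N}\Psi\|$ is bounded by a power of $N$.

By Eq. (S9), the rank of $P$ is at most the number of levels of $H_0$ below $2\lambda^2$. This number is at most $e^{2\lambda}\operatorname{Tr}e^{-H_0/\lambda}\le N^3$. Hence $\|e^{s\mathcal N}P\|\le N^C$.

Now let $\Psi'$ have $\mathcal N\le n$ and norm at most one. Each factor $E_x$ changes $\mathcal N$ by at most two, so Eq. (S4) gives

$$\|E_x^n\Psi'\|\le[C(3n+\lambda)]^n .$$

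Choose the integer $n$ as a small fixed fraction of $B$, so that the bracket is at most $B/2$. The part of $\Psi'$ with $|E_x|>B$ then has norm at most $2^{-n}$. Altogether,

$$\|(1-\Pi_B)P\|\le N^Ce^{-sn}+N2^{-n},$$

which proves Eq. (S11). ∎

### Renormalization of the charge

Write $X\simeq X'$ if, for some constant $c$ and all half-filled states,

$$|\langle\Phi,(X-X'-c)\Psi\rangle|\le C\lambda^3\|\Phi\|_K\|\Psi\|_K .$$

With $\gamma_{j\pm}=|\cos\theta|^{1/2}\chi_{j\pm}$, define

$$
A_{j-,x}=\psi_x[\gamma_{j-}],\qquad A_{j+,x}=\psi_x[\gamma_{j+}]^\dagger,\qquad q_x=\sum_{j,\pm}A_{j\pm,x}^\dagger A_{j\pm,x}.
$$

All $A_{j\pm,x}$ annihilate $\Omega$, and $L\sum_{x=1}^Nq_x=H_0$. The central estimate is

$$
\sum_{x=1}^{N-1}Y_x^2\Big(T_x-\frac1\pi\Big)\simeq-\mathcal Q,\qquad
\mathcal Q=\sum_{x=1}^{N-1}\sum_{j,\pm}A_{j\pm,x}^\dagger Y_x^2A_{j\pm,x}. \tag{S12}
$$

Sums of squares of this kind are familiar from quantum energy inequalities for free fields [12]. The difference here is that the weight $Y_x^2$ is an unbounded operator built from the same fermions.

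*Energy density.* We first show that

$$
-{:}T_x{:}=q_x+s_{x+1}-s_x, \tag{S13}
$$

where $s_x$ is a local family of normal-ordered bilinears with weight $C\lambda$.

Put $\beta_d(x)={:}\psi_x^\dagger\psi_{x+d}{:}$. Then

$$
q_x=\sum_{j,\pm}\mp\sum_{r,r'}\hat\gamma_{j\pm}(r)\hat\gamma_{j\pm}(r')\,\beta_{r'-r}(x+r).
$$

The difference $\beta_d(x+r)-\beta_d(x)$ is the lattice gradient of a sum of $|r|$ bilinears. The function $2^{j/2}\gamma_{j\pm}$ satisfies Eq. (S7), so

$$\sum_{r,r'}|r\,\hat\gamma_{j\pm}(r)\hat\gamma_{j\pm}(r')|\le C.$$

We may therefore replace $x+r$ by $x$ at the cost of a gradient of total weight $C\lambda$. Since $\sum_j(\gamma_{j-}^2-\gamma_{j+}^2)=-\cos\theta$ at every $\theta_k$, what remains is

$$-{:}\psi_x^\dagger\psi_x[\cos]{:}=-\tfrac12\big[\beta_1(x)+\beta_{-1}(x)\big].$$

This differs from $-{:}T_x{:}=-\frac12[\beta_1(x)+\beta_{-1}(x+1)]$ by one more gradient, which proves Eq. (S13).

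The particle-hole map $\psi_x\to(-1)^x\psi_x^\dagger$ preserves $T_x$, $q_x$, and the Dirac sea, and it reverses $\sigma_x$. By averaging Eq. (S13) with its image, we may take $s_x$ invariant. Then

$$
\langle s_x\rangle=0,\qquad\langle\sigma_ys_x\rangle=0 . \tag{S14}
$$

*Summation by parts.* Let $d_x=Y_x-Y_{x-1}$, which equals $\sigma_{x-1}\pm\frac12$. Then

$$
\sum_{x=1}^{N-1}Y_x^2(s_{x+1}-s_x)=Y_{N-1}^2s_N-Y_1^2s_1-\sum_{x=2}^{N-1}(2Y_xd_x-d_x^2)s_x .
$$

At half filling, $Y_1$ and $Y_{N-1}$ are bounded, so the boundary terms have norm $O(\lambda)$. Both $d_xs_x$ and $d_x^2s_x$ are local families of weight $C\lambda$, because $\sigma_x^2=\frac14$. By Eq. (S14), $\langle d_xs_x\rangle=0$. Equations (S5), (S6), and (S10) now show that the whole expression is $\simeq0$.

*Operator ordering.* Dropping indices,

$$
Y^2A^\dagger A=A^\dagger Y^2A+2Y[Y,A^\dagger]A-[Y,[Y,A^\dagger]]A .
$$

Summed over shells, $[Y,A^\dagger]A$ and $[Y,[Y,A^\dagger]]A$ are local families of weight $C\sum_j2^{-j}\le C$. Their expectations vanish because $A\Omega=0$. Hence $\sum_xY_x^2q_x\simeq\mathcal Q$.

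Finally, Eqs. (S3), (S4), and (S10) give $\sum_xY_x^2(\langle T_x\rangle-1/\pi)\simeq0$. This proves Eq. (S12). ∎

Now choose the couplings (4). Let $H_2$ be the operator on the whole half-filled sector obtained by replacing $f(y)$ with $1-y^2/2$ in Eq. (S1). Then

$$
H_2-H_W=\frac L{2J^2}\sum_x\Big(Y_x^2T_x-\frac1\pi E_x^2\Big).
$$

We have $E_x^2-Y_x^2=2Y_x\sigma_x+\frac14$. The sum

$$2\sum_{x=1}^{N-1}h_{x-1}\sigma_x=h_{N-1}^2-\frac{N-1}4$$

is constant at half filling. The remaining terms of $\sum_x(E_x^2-Y_x^2)$ form a local family of bounded weight, so this sum is $\simeq0$. With Eq. (S12), we obtain a real constant $c$ such that

$$
H_2=K+c-\frac{L}{2J^2}\mathcal Q+X,\qquad|\langle\Phi,X\Psi\rangle|\le C\delta\|\Phi\|_K\|\Psi\|_K . \tag{S15}
$$

### Stability at negative bare coupling

We next exclude spurious low-lying states with large flux. Each $A_{j\pm,x}$ changes $Y_x$ by at most one. On the range of $\Pi$, we therefore have $L\mathcal Q\le(J+1)^2H_0$ as quadratic forms. Equations (S9) and (S15) give there

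$$
H_2-c-\tfrac14K\ge\Big[\frac34-\frac59\Big(1+\frac1J\Big)^2-C\delta\Big]K-C\lambda\ge-C\lambda .
$$

In the occupation basis, $T_x$ has non-negative entries. The matrices $H-K/4$ and $H_2-K/4$ have the same diagonal. Their hopping entries are $-\frac L2(f(y)-\frac14)$ and $-\frac L2(\frac34-\frac{y^2}2)$, and

$$\big|f(y)-\tfrac14\big|\le\tfrac34-\tfrac12y^2\qquad\text{for }|y|\le1 .$$

Let $\Psi_+$ be obtained from $\Psi$ by taking the absolute value of each component. Then

$$\langle\Psi,(H-K/4)\Psi\rangle\ge\langle\Psi_+,(H_2-K/4)\Psi_+\rangle .$$

Hence $H-c\ge K/4-C\lambda$ on the range of $\Pi$.

To work in a single Hilbert space, let $\hat H$ equal $H-c$ on the range of $\Pi$, and the constant $\|K\|$ on its complement. This constant is of order $N^2$. Since $K\le2\Pi K\Pi+2(1-\Pi)K(1-\Pi)$, we get

$$
\hat H\ge\tfrac18K-C\lambda . \tag{S16}
$$

### Spectrum and real-time evolution

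Put $R=\hat H-K$. For all $\Phi$, and all $\Psi$ in the range of $P$, we claim

$$
|\langle\Phi,R\Psi\rangle|\le C\delta\|\Phi\|_K\|\Psi\|_K . \tag{S17}
$$

By Eq. (S11), we can choose $B=O(\lambda)$ with $\|(1-\Pi_B)P\|\le N^{-10}$. Since $\|R\|\le CN^3$ and $\delta\ge N^{-3}$, we may replace $\Psi$ by $\Pi_B\Psi$. This at most doubles its energy norm. Also $B+1\le S$, so a single hop keeps this vector in the range of $\Pi$. There are then three contributions:

- The difference $H-H_2$ contributes at most $CLNB^4/J^4\le C\delta^2$, because $|f(y)-1+y^2/2|\le Cy^4$.
- The term containing $\mathcal Q$ contributes at most $CB^2\lambda/J^2\le C\delta$, by Cauchy-Schwarz and Eq. (S10).
- The term $X$ is bounded in Eq. (S15).

This proves Eq. (S17). The rest of the argument uses only Eqs. (S11), (S16), and (S17).

*Spectrum.* Split a vector into its components in $P$ and $1-P$. On the second component, Eq. (S16) gives $\hat H\ge(K+1)/10$. Equation (S17) controls the first component and the cross terms. For small $\delta$,

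$$
\hat H+1\ge(1-C\delta)(K+1)P+\tfrac1{20}(K+1)(1-P),
$$

$$
P(\hat H+1)P\le(1+C\delta)(K+1)P .
$$

The min-max principle yields Eq. (2) with $\eta=C\delta$. The artificial level $\|K\|$ lies far above the window.

*Evolution.* Let $\hat G=(\hat H+1)^{-1}$. From $\hat H+1\ge(K+1)/20$ we get $\|\hat G(K+1)^{1/2}\|\le20$. Hence $\|\hat GR\Psi\|\le C\delta\|\Psi\|_K$ on the range of $P$. The operator $I=\hat G(K+1)$ satisfies

$$
I=1-\hat GR,\qquad\hat HI-IK=\hat GR(K+1).
$$

Let $\Psi$ be a normalized superposition of levels up to $\epsilon\le\lambda^2$. Duhamel's formula gives

$$\big\|(e^{-i\hat H\tau}I-Ie^{-iK\tau})\Psi\big\|\le C\delta|\tau|(1+\epsilon)^{3/2}.$$

Replacing $I$ by $1$ costs at most $C\delta(1+\epsilon)^{1/2}$. Now apply $\Pi$, which commutes with $\hat H$, and use Eq. (S11). This gives Eq. (3) and completes the proof of (i). ∎

### A selection rule for the link spin

Let $\Phi$ contain four particles at $k=L/2+p$ and four holes at $k=L/2-q$, with

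$$
p\in\{\tfrac12,\tfrac32,\tfrac52,\tfrac{23}2\},\qquad q\in\{\tfrac12,\tfrac32,\tfrac52,\tfrac72\}.
$$

An operator of degree less than eight in the fermion fields cannot connect $\Omega$ to $\Phi$. This excludes $H_W$, the diagonal terms of $H$, and both $T_x$ and $Y_x^2T_x$.

Extend $f$ by zero for $|y|>1$. Then $f(y)=1-y^2/2-y^4/8+O(y^6)$ on the whole real line. By Eq. (S4), the remainder contributes $O(N^2\lambda^6/J^6)$ to Eq. (6). By the last step in the proof of Eq. (S11), omitting $\Pi$ costs at most a power of $N$ times $e^{-S/C}$. For $J\ge\lambda^4$, both errors are $o(N^2/J^4)$. It remains to evaluate

$$\frac{vL}{8J^4}\sum_x\langle\Phi,Y_x^4T_x\Omega\rangle .$$

The vector ${:}T_x{:}\,\Omega$ is a superposition of quasiparticle pairs with amplitudes $O(1/N)$. Pairs that avoid the modes of $\Phi$ differ from $\Phi$ in ten modes, and do not contribute. The other pairs have total norm $O(N^{-1/2})$, while $\|Y_x^4\Phi\|\le C\lambda^4$. Together with Eq. (S3), this lets us replace $T_x$ by $1/\pi$, with an error $o(N)$ in the sum.

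Each of the four factors $Y_x$ must now create a pair. With $\xi=\pi x/L$,

$$
\langle\Phi,Y_x^4\Omega\rangle=\pm24\det\Big[\frac{\sin(p+q)\xi}{\pi(p+q)}\Big]_{p,q}+O(1/N),
$$

where the sign does not depend on $x$. The determinant is an even trigonometric polynomial, so its average over $[0,\pi]$ is its constant Fourier coefficient.

Split each sine into two exponentials and use the Laplace expansion for a sum of two matrices. The terms are labeled by equally large sets $I_p$ of particles and $I_q$ of holes. Each term is a nonzero multiple of a product of two Cauchy determinants, and has the frequency

$$2\Big(\sum_{I_p}p+\sum_{I_q}q\Big)-24 .$$

This vanishes only for $I_p=\{\frac{23}2\}$, $I_q=\{\frac12\}$, and for the complementary sets. The two terms are exchanged by $\xi\to-\xi$, and are therefore equal. Cauchy determinants with distinct parameters do not vanish. So the average is nonzero, which proves (ii). ∎

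### Spin links from a Hubbard-type model

We use the Schrieffer-Wolff theorem [13] in the following form. Let $H_p\ge0$ have kernel projector $P_0$ and gap at least $\Delta$. Let $W$ and $D$ be Hermitian, with $P_0WP_0=0$ and $[D,P_0]=0$. Suppose that $z=\|W\|+\|D\|$ is at most a small absolute multiple of $\Delta$. Then a unitary within $O(z/\Delta)$ of the identity maps the lowest $\operatorname{rank}P_0$ levels of $H_p+W+D$ onto the range of $P_0$. There the transformed Hamiltonian is

$$
P_0DP_0-P_0WH_p^{-1}WP_0+O(z^3/\Delta^2), \tag{S18}
$$

with absolute constants. The reduction thus adds $O(z/\Delta+z^3/\Delta^2)$ to the accuracy.

In Eq. (7), take $H_p=U\sum_xG_x^2$, and let $W$ be the two hopping terms. A single hop costs $2U$ and can be undone only on the same link. As in Ref. [1], the second order term is, up to a constant,

$$
\sum_x\Big[-\frac{t_Ft_B}U\big(\psi_x^\dagger S_x^+\psi_{x+1}+\text{h.c.}\big)+\frac{t_B^2}UE_x^2-\frac{t_F^2}{2U}(n_x-n_{x+1})^2\Big]. \tag{S19}
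$$

Choose

$$t_F=\sqrt{trU},\qquad t_B=\sqrt{tU/r},\qquad r=\eta/N^2 .$$

The last term of Eq. (S19) then has total norm $O(\eta)$. The other terms combine with the diagonal part of Eq. (7) to give Eq. (1).

With this choice, $z$ is at most $\sqrt U$ times a polynomial in $N$, $S$, and $1/\eta$. The reduction error is such a polynomial times $U^{-1/2}$, so a polynomially large $U$ makes it $O(\eta)$. Taking $\eta=\delta$ proves the first part of (iii).

### Flat links from paired double wells

First apply Eq. (S18) with $H_p$ equal to the $U'$ term of Eq. (8), and $W$ equal to the $t'$ term. If $d=E-E'\ne0$, then $|E+E'|\le2J-2$. Hence

$$d\Big(d+\frac{E+E'}{2J}\Big)\ge\frac1J .$$

The kernel of $H_p$ thus consists of the states with $E_x=E'_x$ on all links, and the gap is at least $U'/J$. All remaining terms of the Hamiltonian preserve this kernel.

Write $|E\rangle$ for the locked state $(E,E)$. The intermediate states $(E+1,E)$ and $(E,E+1)$ each couple to both $|E\rangle$ and $|E+1\rangle$ with amplitude $-t'\sqrt{J^2-Y^2}$, where $Y=E+\frac12$. By Eq. (9), the full second order term on one link is

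$$
-t_B\sum_{E=-S}^{S-1}\big(|E\rangle+|E+1\rangle\big)\big(\langle E|+\langle E+1|\big)=-t_B(u+u^\dagger+2)+t_B\Gamma .
$$

Here $u=\sum_{E=-S}^{S-1}|E+1\rangle\langle E|$, and $\Gamma$ projects onto $|E|=S$.

Next apply Eq. (S18) to $U\sum_xG_x^2$, with $t=1/(2a)$ and the above choices of $t_F$ and $t_B$. The calculation of Eq. (S19) carries over with $u$ in place of $S^+$, using $uu^\dagger+u^\dagger u=2-\Gamma$. Up to a constant and an error $O(\eta)$, the result is

$$
\Pi K\Pi+\Big(t_B+\frac{t_B^2}{2U}\Big)\sum_x\Gamma_x . \tag{S20}
$$

We fix $U$ first and $U'$ afterwards, with $t'=\sqrt{t_BU'/(2J^2)}$. The error of the first reduction is a polynomial times $U'^{-1/2}$. Both reductions therefore have error $O(\eta)$ with all couplings bounded by $(NS/\eta)^C$.

Extend the operator (S20) by $\|K\|$ on the complement of the range of $\Pi$, and call the result $\hat H$. The edge term is non-negative, so $\hat H\ge K/2$, and Eq. (S16) holds. Moreover, $\hat H-K$ annihilates the range of $\Pi_{S-1}$. By Eq. (S11),

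$$
\|(\hat H-K)P\|\le(NS/\eta)^Ce^{-(S-1)/C}\le\eta
$$

when $S$ is a sufficiently large multiple of $\ln(N/\eta)$. So Eq. (S17) holds with $\eta$ in place of $\delta$, and the argument following it gives accuracy $C\eta$. Each link contains $4S$ bosons. Rescaling $\eta$ completes the proof of (iii). ∎
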